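\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\proSp}{\textup{pro-Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Small homotopy functors and pro-spectra]{A short proof of the classification of small homotopy functors from spectra to spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chorny proved that the homotopy model structure on small functors from spectra to spectra is Quillen equivalent to the opposite of the strict model structure on pro-spectra. We give a short proof, which also constructs the homotopy model structure. It rests on one observation: at a representable functor, the derived unit of the adjunction is itself one of the maps being inverted.
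\end{abstract}

\subjclass[2020]{Primary 18N40; Secondary 55P42}
\keywords{small functors, pro-spectra, Bousfield localization}

\maketitle

\section{Introduction}

Throughout, $\Sp$ is either the category of symmetric spectra of simplicial sets, \cite{HSS}, or Lydakis' category of simplicial functors, \cite{Lydakis}, with its stable model structure. We write $\Sp^{\Sp}$ for the category of small $\Sp$-enriched endofunctors of $\Sp$, and $R^A=\hom(A,-)$ for the functor represented by $A$.

A pro-spectrum $X=\{X_i\}$ defines a small functor $PX=\colim_i R^{X_i}$. B.~Chorny, \cite{Chorny}, proved that $P$ is the right adjoint of a Quillen equivalence
\[
O\colon \Sp^{\Sp}\rightleftarrows(\proSp)^{\op}:\!P.
\]
Here pro-spectra carry the strict model structure. Small functors carry the \emph{homotopy model structure}, that is, the left Bousfield localization of the fibrant-projective structure at the class
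\[
\cH=\{R^B\to R^A \mid A\to B \text{ is a weak equivalence of fibrant spectra}\}.
\]
In particular, each small homotopy functor has the homotopy type of $\colim_i R^{X_i}$ for a cofiltered diagram of cofibrant spectra $X_i$. The purpose of this note is to prove these results, including the existence of the adjunction and of the localization, by a shorter route.

The argument of \cite{Chorny} has four stages. A non-functorial localization is built by a small object argument, with a cardinal chosen for each functor, and is fed into an extension of the Bousfield--Friedlander theorem. Homotopy functors are shown to be linear. Linear functors are classified by constructing a pro-spectrum one cell at a time, using Spanier--Whitehead duality and reindexing. Lastly, a second localization is built from the derived unit, shown to be homotopy idempotent, and compared with the first by means of the classification. The sequel \cite{Chorny-linear}, on functors with values in spaces, also proceeds from a localization through a classification to a Quillen equivalence.

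We begin instead with the derived unit. For fibrant $A$ we have $OR^A=A$, so the derived unit at $R^A$ is the map $R^A\to R^{A^c}$ induced by a cofibrant replacement $A^c\to A$. \emph{This map belongs to $\cH$.} Stability and compatibility with filtered colimits then show that the derived unit is an $\cH$-equivalence at every cofibrant functor. Its target is always a homotopy functor, so this one statement provides both the localization and the classification. There are no cardinals to choose, no pro-spectrum to assemble by hand, and no second localization. Linearity of homotopy functors becomes a consequence.

Several ingredients come from earlier work. The Quillen pair $(O,P)$ is Chorny's, and so is the fact that its derived unit is the $\cH$-localization, which he deduces from the classification, \cite[Section~6]{Chorny}. Derived units also serve as localizations in \cite{BC} and \cite[Section~3]{CW}. Testing a unit on generators is the usual method of stable Morita theory, \cite{SS}. The factorization in Proposition~\ref{model} is a stable variant of the pullback construction of Bousfield and Friedlander, \cite[Appendix~A]{BF}. Lemma~\ref{reflect} is a standard computation with mapping spaces of pro-objects, cf.~\cite{EH,BHH}. Our contribution is the direct proof of Proposition~\ref{unit} and the deduction of the other results from it.

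There is a parallel description of the pro-objects of an accessible $\infty$-category with finite limits as accessible left exact functors, \cite[A.8.1]{SAG}, and Barnea, Harpaz and Horel, \cite{BHH}, relate these pro-objects to model structures on pro-categories. To reach Chorny's theorem that way one must also identify the homotopy theory of strictly enriched small functors. We use none of this. Besides general category theory and model category theory, we quote only the basic properties of spectra, of the fibrant-projective structure and of the strict structure that are listed in Section~\ref{prelim}.

\subsection*{Organization of the paper}
Section~\ref{prelim} recalls these properties and constructs the adjunction. Section~\ref{homotopy} contains the computation of the derived unit and obtains the homotopy model structure from it. The classification appears in Section~\ref{classification}, and the Quillen equivalence, Theorem~\ref{main}, is proved in Section~\ref{proof}.

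\section{Preliminaries on small functors and pro-spectra}\label{prelim}

We write $\Hom$, $\Map$ and $\hom$ for the set, the simplicial set and the spectrum of maps, and $[-,-]$ for maps in a homotopy category. Factorizations in a model category are not required to be functorial. In a stable model category the homotopy pushout squares are the same as the homotopy pullback squares, and we call them \emph{exact}. We shall twice use the following fact, \cite[Section~5.1]{Hovey}: an objectwise weak equivalence between Reedy fibrant diagrams over an inverse category induces a weak equivalence of limits.

\subsection{Spectra}
Both models of $\Sp$ are proper, stable, simplicial, closed symmetric monoidal model categories, and are locally finitely presentable. The unit $S$ is cofibrant, and $\Map(S,-)$, being an evaluation functor, preserves filtered colimits. There are sets of generating cofibrations and generating trivial cofibrations with finitely presentable domains and codomains. Hence filtered colimits preserve fibrations, trivial fibrations and weak equivalences. The domains and codomains of the generating cofibrations are cofibrant and have the homotopy type of finite spectra. See \cite{HSS}, \cite{Lydakis} and \cite[Section~4]{BC}.

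\subsection{Small functors}
An enriched functor is \emph{small} if it is a small weighted colimit of representables. By \cite[Theorem~3.6 and Section~4]{BC}, $\Sp^{\Sp}$ is a proper $\Sp$-model category in which a map is a weak equivalence or a fibration when its value at every fibrant spectrum is one. This is the \emph{fibrant-projective} structure, and unqualified model-theoretic terms for functors refer to it. It is stable, because $\Ho(\Sp)$ acts on its homotopy category and the circle is invertible in $\Ho(\Sp)$. Colimits are objectwise, so filtered colimits preserve weak equivalences.

The functor $R^A$ is cofibrant for fibrant $A$. By \cite[Section~3]{BC}, every small functor receives a trivial fibration from a \emph{cell complex}, that is, from a functor built from $*$ by a transfinite composition of pushouts of maps
\begin{equation}\label{cells}
R^A\wedge K\to R^A\wedge L,
\end{equation}
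where $A$ is fibrant and $K\to L$ is a generating cofibration of $\Sp$.

\subsection{Pro-spectra}
Pro-spectra are small cofiltered diagrams of spectra, with
\[
\Hom(X,Z)=\lim_s\colim_i\Hom(X_i,Z_s),
\]
and likewise for $\Map$. We regard spectra as constant pro-spectra. The category $(\proSp)^{\op}$ is the free completion of $\Sp^{\op}$ under filtered colimits, \cite[Chapter~6]{KS}. Thus any functor $\Phi\colon\Sp^{\op}\to\Sp^{\Sp}$ extends, by the formula $X\mapsto\colim_i\Phi(X_i)$, to a functor on $(\proSp)^{\op}$ that preserves filtered colimits. The functor $P$ is the extension of $A\mapsto R^A$.

By \cite[Section~4]{Isaksen}, $\proSp$ is complete and cocomplete and has a proper simplicial model structure, called \emph{strict}. Its weak equivalences, cofibrations and trivial cofibrations are the maps isomorphic to levelwise ones. Every pro-spectrum is weakly equivalent to a diagram $\{Z_s\}$ over a directed set in which each element has finitely many predecessors, such that all the maps $Z_s\to\lim_{t<s}Z_t$ are fibrations. Such a Reedy fibrant diagram is a fibrant pro-spectrum.

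A Quillen equivalence of proper model categories, applied levelwise, gives a Quillen equivalence of the strict structures, \cite[Theorem~6.4]{FI}. For the suspension and loop functors of $\Sp$, this says that $\proSp$ is stable. So is its opposite.

\begin{proposition}\label{adjunction}
The functor $P$ admits a left adjoint $O$, such that $OR^A=A$ and the unit $u_F\colon F\to POF$ is the identity for $F=R^A$. The pair $(O,P)$ is Quillen for the fibrant-projective structure and the opposite of the strict structure.
\end{proposition}

\begin{proof}
Consider the small functors $F$ for which $X\mapsto\Hom(F,PX)$ is represented by a pro-spectrum. They are closed under small colimits, since $\proSp$ is complete. They include $R^A\wedge K$ for finitely presentable $K$, since
\[
\Hom(R^A\wedge K,PX)\cong\colim_i\Hom(K,\hom(X_i,A))\cong\Hom(X,\hom(K,A)).
\]
Every spectrum is a colimit of finitely presentable ones, and every small functor is a coequalizer of coproducts of functors $R^A\wedge K$. Hence $O$ exists. The case $K=S$ gives its value and the unit at $R^A$.

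A levelwise (trivial) cofibration $X\to Y$ and a fibrant spectrum $A$ give (trivial) fibrations $\hom(Y_i,A)\to\hom(X_i,A)$. Their filtered colimit $PY(A)\to PX(A)$ is again one, so $P$ is right Quillen.
\end{proof}

\section{Homotopy model structure}\label{homotopy}

A small functor is a \emph{homotopy functor} if it preserves weak equivalences between fibrant spectra. Homotopy functors are closed under weak equivalences, retracts, filtered colimits, and the shifts of $\Ho(\Sp^{\Sp})$. They include $R^A$ for cofibrant $A$. Hence $PX$ is a fibrant homotopy functor whenever $X$ is a cofibrant pro-spectrum. Since $\hom(R^A,W)=W(A)$, the fibrant homotopy functors are the $\cH$-local objects.

\begin{definition}
A map $f\colon F\to G$ is an \emph{$\cH$-equivalence} if, for a cofibrant approximation $\tilde f$ of $f$ and every fibrant homotopy functor $W$, the map $\hom(\tilde f,W)$ is a weak equivalence.
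\end{definition}

As $W$ may be shifted, we obtain the same class by using $\Map$ in place of $\hom$, or by asking that $[G,W]\to[F,W]$ be bijective for all homotopy functors $W$. This class contains $\cH$ and the weak equivalences, is closed under retracts, and has the 2-out-of-3 property. We need three more of its formal properties.

\begin{lemma}\label{formal}
\leavevmode
\begin{enumerate}
\item An $\cH$-equivalence between homotopy functors is a weak equivalence.
\item If three components of a map of exact squares are $\cH$-equivalences, then so is the fourth.
\item A map of diagrams indexed by a limit ordinal that is an objectwise $\cH$-equivalence induces an $\cH$-equivalence of colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the Yoneda lemma in the full subcategory of $\Ho(\Sp^{\Sp})$ on the homotopy functors.

(2) The derived functor of $\hom(-,W)$ takes exact squares to exact squares of spectra. Apply the five lemma to their Mayer--Vietoris sequences.

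(3) Filtered colimits preserve weak equivalences, so we may assume that both diagrams are Reedy cofibrant. Their terms and colimits are then cofibrant. Applying $\hom(-,W)$ gives an objectwise weak equivalence of Reedy fibrant towers, and hence a weak equivalence of limits.
\end{proof}

\subsection{Construction of the localization}
Fix a functorial cofibrant replacement $q_A\colon A^c\to A$ in $\Sp$, with each $q_A$ a trivial fibration. It need not be enriched. Applied levelwise, it gives a natural weak equivalence $q_X\colon X^c\to X$ of pro-spectra with $X^c$ cofibrant. For a small functor $F$ put
\[
TF=P\bigl((OF)^c\bigr),\qquad \eta_F=P(q_{OF})\circ u_F\colon F\to TF.
\]
Then $T$ is a functor whose values are fibrant homotopy functors, and $\eta$ is a natural transformation. For cofibrant $F$, the map $\eta_F$ is the derived unit.

\begin{lemma}\label{T}
The functor $T$ preserves filtered colimits, weak equivalences between cofibrant functors, and exact squares of cofibrant functors.
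\end{lemma}

\begin{proof}
The left adjoint $O$ preserves colimits. The functor $X\mapsto P(X^c)$ is the extension of $A\mapsto R^{A^c}$, so it preserves filtered colimits.

Next, $T$ is the composite of a left Quillen functor, a fibrant replacement in $(\proSp)^{\op}$, and a right Quillen functor. The first preserves weak equivalences and homotopy pushout squares of cofibrant objects. The last preserves weak equivalences and homotopy pullback squares of fibrant objects. Both model categories are stable, so the two kinds of squares agree.
\end{proof}

\begin{proposition}\label{unit}
For every cofibrant $F\in\Sp^{\Sp}$, the map $\eta_F\colon F\to TF$ is an $\cH$-equivalence.
\end{proposition}

\begin{proof}
Call a cofibrant functor $F$ \emph{good} if $\eta_F$ is an $\cH$-equivalence. By Lemma~\ref{T}, goodness is invariant under weak equivalences of cofibrant functors. By Lemmas~\ref{T} and~\ref{formal}(2), if three corners of an exact square of cofibrant functors are good, then so is the fourth.

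Let $A$ be a fibrant spectrum. By Proposition~\ref{adjunction}, $\eta_{R^A}$ is the map $R^A\to R^{A^c}$ induced by $q_A$. Since $A^c$ is also fibrant, this map lies in $\cH$. So $R^A$ is good. In particular, the zero functor $R^{*}$ is good.

The functor $R^A\wedge-$ is left Quillen. By the first paragraph, the cofibrant spectra $K$ for which $R^A\wedge K$ is good therefore form a triangulated subcategory of $\Ho(\Sp)$. It contains $S$, and hence all finite spectra. Thus the domains and codomains of the maps (\ref{cells}) are good.

It follows by transfinite induction that every cell complex is good. At a successor stage, the attaching square is an exact square of cofibrant functors with three good corners. At a limit stage, use Lemma~\ref{formal}(3) and the fact that $T$ preserves filtered colimits. Finally, every cofibrant functor receives a weak equivalence from a cell complex.
\end{proof}

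\subsection{The localized model structure}
An \emph{$\cH$-trivial cofibration} is a cofibration that is an $\cH$-equivalence. An \emph{$\cH$-fibration} is a map with the right lifting property against all of these.

For any cofibration $i\colon F\to G$, the quotient $G/F$ is cofibrant, and its defining pushout square is exact by left properness. Suppose that $i$ is $\cH$-trivial. Comparing this square with the one for $\mathrm{id}_F$, we see from Lemma~\ref{formal}(2) that $*\to G/F$ is an $\cH$-equivalence. That is,
\begin{equation}\label{acyclic}
\hom(G/F,W)\simeq *\quad\text{for every fibrant homotopy functor }W.
\end{equation}

\begin{proposition}\label{model}
The cofibrations, $\cH$-equivalences and $\cH$-fibrations form a model structure on $\Sp^{\Sp}$, the homotopy model structure. Its fibrant objects are the fibrant homotopy functors.
\end{proposition}

\begin{proof}
Let $W$ be a fibrant homotopy functor. If $i$ is an $\cH$-trivial cofibration, then the fibration $\hom(i,W)$ has weakly contractible fibre by (\ref{acyclic}). It is therefore a trivial fibration, as $\Sp$ is right proper and stable. By adjunction, the map of cotensors $W^L\to W^K$ is an $\cH$-fibration for every cofibration of spectra $K\to L$. This applies to $W\to *$ and to the path fibration $W^{C}\to W$, where $C$ is the cone on $S$.

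We now factor a map into an $\cH$-trivial cofibration followed by an $\cH$-fibration. Trivial fibrations are $\cH$-fibrations, so it is enough to treat a cofibration $j\colon F\to G$. Put $W=T(G/F)$ and $E=G\times_W W^{C}$, and let $e=(j,*)\colon F\to E$. There is a map of squares
\[
\vcenter{\xymatrix{F\ar[r]\ar[d]_j & {*}\ar[d]\\ G\ar[r] & G/F}}
\qquad\longrightarrow\qquad
\vcenter{\xymatrix{E\ar[r]\ar[d] & W^{C}\ar[d]\\ G\ar[r] & W,}}
\]
and both squares are exact by properness. The components other than $e$ are $\mathrm{id}_G$, the weak equivalence $*\to W^{C}$, and $\eta_{G/F}$. By Proposition~\ref{unit} and Lemma~\ref{formal}(2), $e$ is an $\cH$-equivalence. Factor it as a cofibration $F\to E'$ followed by a trivial fibration $E'\to E$. The map $E\to G$ is a base change of an $\cH$-fibration, so $F\to E'\to G$ is the required factorization.

An $\cH$-fibration that is an $\cH$-equivalence factors as a cofibration, necessarily $\cH$-trivial, followed by a trivial fibration. By the retract argument it is itself a trivial fibration. The converse is clear. So the trivial fibrations are unchanged, and the remaining factorization and lifting axioms are those of the fibrant-projective structure.

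It remains to see that if $F\to *$ is an $\cH$-fibration, and in particular a fibration, then $F$ is a homotopy functor. Factor $F\to *$ as above. Then $G\simeq *$, so $E'\simeq\Omega W$ is a homotopy functor, and $F$ is a retract of $E'$.
\end{proof}

\begin{proposition}\label{pair}
The pair $(O,P)$ is Quillen for the homotopy model structure.
\end{proposition}

\begin{proof}
The cofibrations are unchanged. Let $i\colon F\to G$ be an $\cH$-trivial cofibration. Then $Oi$ is a cofibration in $(\proSp)^{\op}$ with cofibre $O(G/F)$. For every fibrant object $X$ of $(\proSp)^{\op}$, Proposition~\ref{adjunction} and (\ref{acyclic}) give
\[
[O(G/F),X]\cong[G/F,PX]=0.
\]
So the cofibre is weakly contractible. As $(\proSp)^{\op}$ is proper and stable, $Oi$ is a weak equivalence.
\end{proof}

\section{Classification of small homotopy functors}\label{classification}

The classification follows from Proposition~\ref{unit} without the localized model structure, and comes with a formula for the classifying pro-spectrum.

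\begin{corollary}\label{cor}
Let $F$ be a small homotopy functor, let $\tilde F\to F$ be a cofibrant replacement, and put $\{X_i\}=(O\tilde F)^c$. Then the spectra $X_i$ are cofibrant, and both maps
\[
F\longleftarrow\tilde F\xrightarrow{\ \eta_{\tilde F}\ }\colim_i R^{X_i}
\]
are fibrant-projective weak equivalences.
\end{corollary}

\begin{proof}
By Proposition~\ref{unit}, $\eta_{\tilde F}$ is an $\cH$-equivalence between homotopy functors. Apply Lemma~\ref{formal}(1).
\end{proof}

Each $R^{X_i}$ takes exact squares of fibrant spectra to exact squares, and so does their filtered colimit. We thus recover the linearity of small homotopy functors. The full form of Chorny's theorem is the following.

\begin{theorem}\label{main}
Give $\Sp^{\Sp}$ the homotopy model structure and $\proSp$ the strict model structure. Then
\[
O\colon \Sp^{\Sp}\rightleftarrows(\proSp)^{\op}:\!P
\]
is a Quillen equivalence.
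\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

We need one more fact: constant pro-spectra detect strict weak equivalences.

\begin{lemma}\label{reflect}
A map $f\colon X\to Y$ of cofibrant pro-spectra is a strict weak equivalence if and only if $Pf$ is a fibrant-projective weak equivalence.
\end{lemma}

\begin{proof}
The `only if' part holds because $P$ is right Quillen. Suppose that $Pf$ is a weak equivalence. We may assume that $X$ and $Y$ are levelwise cofibrant. Let $Z=\{Z_s\}$ be a Reedy fibrant pro-spectrum as in Section~\ref{prelim}; in particular each $Z_s$ is fibrant.

On constant pro-spectra $A$ we have
\[
\Map(X,A)=\colim_i\Map(X_i,A)=\Map(S,PX(A)),
\]
and likewise for $Y$. By the middle expression, this functor of $A$ preserves finite limits and fibrations. The matching limits of $Z$ are finite, so the diagrams $s\mapsto\Map(X,Z_s)$ and $s\mapsto\Map(Y,Z_s)$ are Reedy fibrant. By the last expression, $f$ induces an objectwise weak equivalence between them, since $PY(Z_s)\to PX(Z_s)$ is a weak equivalence of fibrant spectra.

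Passing to limits, we find that $\Map(Y,Z)\to\Map(X,Z)$ is a weak equivalence. Hence $[Y,Z]\to[X,Z]$ is bijective. Every object of $\Ho(\proSp)$ is isomorphic to such a $Z$, so $f$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The adjunction is Quillen by Proposition~\ref{pair}. Let $F$ be a cofibrant functor and $X$ a cofibrant pro-spectrum, that is, a fibrant object of $(\proSp)^{\op}$. Let $f\colon X\to OF$ be a map of pro-spectra, with adjoint $g=Pf\circ u_F\colon F\to PX$. We must show that $f$ is a strict weak equivalence exactly when $g$ is an $\cH$-equivalence.

Naturality of $q$ gives a commutative square
\[
\xymatrix@C=45pt{
F\ar[r]^{g}\ar[d]_{\eta_F} & PX\ar[d]^{P(q_X)}\\
P\bigl((OF)^c\bigr)\ar[r]_{P(f^c)} & P(X^c).
}
\]
The left map is an $\cH$-equivalence by Proposition~\ref{unit}, and the right map is a weak equivalence by Lemma~\ref{reflect}. So $g$ is an $\cH$-equivalence if and only if $P(f^c)$ is one. The latter is a map of homotopy functors. By Lemmas~\ref{formal}(1) and~\ref{reflect}, it is an $\cH$-equivalence if and only if $f^c$, or equivalently $f$, is a strict weak equivalence.
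\end{proof}

\begin{remark}
The domain of the functors played no special role. Let $\mathcal E$ be any proper combinatorial $\Sp$-model category. The results quoted from \cite{BC,FI,Isaksen} apply to $\Sp^{\mathcal E}$ and to pro-$\mathcal E$. Reading $\hom(K,A)$ in Proposition~\ref{adjunction} as the cotensor in $\mathcal E$, the same proofs give the homotopy model structure on $\Sp^{\mathcal E}$ and its Quillen equivalence with $(\textup{pro-}\mathcal E)^{\op}$.
\end{remark}

\end{document}
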